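\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\kk}{{\bf k}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hdim}{\dim_{\hat P}}
\begin{document}

\begin{center}
{\Large\bf Completely decomposable topologies\\ without bounds on dimension}\\
\vskip 5mm
{}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\tableofcontents

\subsection{Introduction}
A cd-structure $P$ on a small category $C$ with an initial object $\emptyset$ is a class of commutative squares
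\begin{equation}\label{sq}
Q=\left(\begin{CD} B@>>>Y\\ @VVV @VVV\\ A@>>>X_Q\end{CD}\right)
\end{equation}
closed under isomorphism. Its members are called distinguished. It leads to two homotopy theories of simplicial presheaves. The first inverts the class $W_{loc}$ of local weak equivalences for the topology $t_P$ generated by the families $\{A\to X_Q,\,Y\to X_Q\}$ and the empty covering of $\emptyset$. The second is generated by the class $W_{proj}$ of sectionwise equivalences and the set $W_P$, which consists of the maps from the homotopy push-outs of $A\leftarrow B\to Y$ to $X_Q$ and the map from the empty presheaf to $\emptyset$. The main theorem of Voevodsky's paper \cite[Theorem 3.10]{V} states that
\begin{equation}\tag{$*$}
W_{loc}=cl_{\bar\Delta}(W_P\cup W_{proj})
\end{equation}
if $P$ is complete, regular and bounded. Equivalently, Mayer--Vietoris excision is then the same as hyperdescent.

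Boundedness cannot simply be omitted, by an example of Dugger, Hollander and Isaksen \cite[Appendix A]{DHI}. It is not needed to compare excision with \v Cech descent (\cite[\S5]{V}, \cite[Theorem 3.2.5]{AHW}). The closest extensions of $(*)$ itself keep a hypothesis of finite dimension. Kuijper \cite[\S3]{Ku} replaces boundedness by an integer valued dimension function. Clausen and Mathew \cite[\S3]{CM} treat the Zariski and Nisnevich topologies of non-Noetherian schemes of finite Krull dimension. Elmanto, Hoyois, Iwasa and Kelly \cite[Theorem B]{EHIK} treat the cdh-topology in finite valuative dimension.

Here we give a necessary and sufficient condition for $(*)$ and use it to go beyond finite dimension. For an arbitrary cd-structure we introduce an ordinal $\dim_PX$, which involves no auxiliary choices but may be undefined. The same definition, applied after $C$ has been closed under homotopy push-outs and suitable coproducts, gives an ordinal $\hdim X\le\dim_PX$. We prove the following.
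\begin{enumerate}
\item For every cd-structure, $(*)$ holds {\em if and only if} $W_P\subset W_{loc}$ and $\hdim X$ is defined for all $X$ in $C$ (Theorem \ref{main}). In particular $(*)$ holds if $P$ is regular and $\dim_P$ is everywhere defined. The hypotheses of Voevodsky and of Kuijper are two ways of making $\dim_P$ finite (Proposition \ref{old}). The criterion ceases to be necessary if $\hdim$ is replaced by $\dim_P$ (Example \ref{acyclic}).
\item Let $T$ be a spectral space. Then $(*)$ holds in the Nisnevich topology over every scheme with underlying space $T$ {\em if and only if} $T$ has no infinite strictly increasing chain of irreducible closed subsets (Theorem \ref{nis}). One may use \'etale, smooth or all finitely presented schemes over the base, and also the Zariski topology on these categories. For affine schemes the condition is the descending chain condition on prime ideals.
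\item In the cdh-topology over a quasi-compact quasi-separated scheme $S$, $(*)$ holds as soon as each valuation of a residue field of $S$ with a center on $S$ has finite rank (Theorem \ref{cdh}). The ranks need not be bounded. In particular $S$ may be any Noetherian scheme.
\end{enumerate}
The second statement identifies the weakest possible hypothesis on the underlying space. It does not assert that $(*)$ fails for every scheme which violates the chain condition. No optimality is claimed in the third. The bounds on homotopy dimension of \cite{CM} and \cite{EHIK} for schemes are recovered along the way.

The definition of $\dim_P$ is extracted from the induction of Brown and Gersten \cite{BG} and of \cite[Theorem 3.2]{V}, by analogy with transfinite inductive dimension in topology. For the open sets of a Noetherian space, the sufficiency of the chain condition goes back to \cite{BG}. Compact spaces of chains of specializations were used by Scheiderer \cite{Sch} to bound cohomological dimension. The rings of Section \ref{necessity} are a variant of those of Hochster \cite{Ho}.

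We use the language of \cite{HTT} and regard simplicial presheaves as presheaves of spaces. All schemes are quasi-compact and quasi-separated.

\subsection{Well-founded cd-structures}
The definitions of this section make sense in any essentially small $\infty$-category with an initial object, a class of distinguished squares and a class of covering sieves. For now the example is $(C,P,t_P)$. The corners of a square $Q$ are named as in (\ref{sq}), and those of $Q'$ are $B',A',Y',X_{Q'}$. If $R$ is a sieve on $X$ and a morphism $U\to X$ is understood, we write $U\in R$ when this morphism lies in $R$. A sieve is {\em proper} if it does not contain the identity.

\begin{definition}
Let $R$ be a sieve on $X$. An $R$-small square is a distinguished square $Q$ with a morphism $X_Q\to X$ such that $A\in R$ and $Y\in R$. A sieve $R'$ on $B$ controls $R$ on $Q$ if, for every morphism of distinguished squares $Q'\to Q$,
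$$B'\in R'\quad\Longrightarrow\quad X_{Q'}\in R.$$
\end{definition}

For instance, let $R$ be the sieve on which a cohomology class vanishes. On an $R$-small square the class is a Mayer--Vietoris boundary $\partial b$, and the sieve on which $b$ vanishes controls $R$.

\begin{definition}\label{J}
Let $J_0(X)$ be the set of non-empty sieves on $X$. For an ordinal $\alpha>0$, let $J_\alpha(X)$ be the set of non-empty covering sieves $R$ such that, for every $\beta<\alpha$ and every $R$-small square $Q$, some member of $J_\beta(B)$ controls $R$ on $Q$.

The dimension $\dim_PX$ is the least ordinal $\alpha$, if there is one, such that $J_{\alpha+1}(X)$ contains no proper sieve. We call $P$ well-founded if $\dim_PX$ is defined for all $X$.
\end{definition}

The sets $J_\alpha(X)$ decrease with $\alpha$. From some ordinal on they are therefore constant, simultaneously for all $X$. Denote the final value by $J_\infty(X)$. The dimension of $X$ is defined exactly when $J_\infty(X)$ contains no proper sieve.

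We recall some terms from \cite[\S2]{V}. A {\em simple covering} is either an isomorphism or, recursively, the family over $X_Q$ formed by simple coverings of $A$ and $Y$. A {\em density structure} consists of decreasing classes $D_n(X)$ of morphisms to $X$, containing the isomorphisms and closed under composition, with $\emptyset\in D_0(X)$. One has $\dim_DX\le n$ if $D_{n+1}(X)$ consists of isomorphisms. A square $Q$ is {\em reducing} if, for all $n$ and all $B_0\in D_n(B)$, $A_0\in D_{n+1}(A)$, $Y_0\in D_{n+1}(Y)$, there is a morphism of distinguished squares $Q'\to Q$ with $X_{Q'}\in D_{n+1}(X_Q)$ whose other components factor through $B_0,A_0,Y_0$. The structure $D$ is reducing if every distinguished square has a reducing refinement with the same lower right corner.

The proofs in \cite{V} and \cite{Ku} start by replacing $P$ with a complete subclass $P'$ of good squares which generates the same topology. We take their hypotheses in this form.

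\begin{proposition}\label{old}
Let $P'\subset P$, and suppose that every covering sieve of a non-initial object contains a simple covering built from squares of $P'$.
\begin{enumerate}
\item If $D$ is a reducing density structure and the squares of $P'$ are reducing, then $\dim_PX\le\dim_DX$ whenever the latter is finite.
\item Let $d$ be a function from objects to integers $\ge-1$ which takes the value $-1$ exactly on initial objects. If $d(A),d(Y)\le d(X_Q)$ and $d(B)<d(X_Q)$ for $Q\in P'$, then $\dim_PX\le\max(d(X),0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
A non-empty sieve on $\emptyset$ is not proper, so we only consider non-initial $X$.

For the first part we show that every $R\in J_n(X)$ meets $D_n(X)$. For $n=0$ both contain $\emptyset$. Let $R\in J_{n+1}(X)$, and call $U\to X$ good if some $U_0\in D_{n+1}(U)$ lies in $R$. Members of $R$ are good. By induction on a simple covering, it suffices to show that $X_Q$ is good if $Q$ is a reducing square over $X$ with $A$ and $Y$ good. Taking $B_0=B$, we get an $R$-small square $Q'$ with $X_{Q'}\in D_{n+1}(X_Q)$. After refinement it is reducing. A controlling sieve in $J_n(B')$ contains some $B_0\in D_n(B')$, by induction on $n$. Reducing $Q'$ with respect to $B_0,A',Y'$ gives $Q''\to Q'$ with $X_{Q''}\in D_{n+1}(X_{Q'})$ and $X_{Q''}\in R$. So $X_Q$ is good.

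For the second part we show by induction on $n$ that no $R\in J_{n+1}(X)$ is proper when $d(X)\le n$. Every square in a simple $P'$-covering of $X$ has $d(B)<n$. If it is $R$-small, a controlling sieve in $J_n(B)$ contains $B$, and so $X_Q\in R$. Induction on the covering gives $X\in R$.
\end{proof}

\subsection{Generation of local equivalences}
A presheaf is {\em flasque} if it takes $\emptyset$ to a contractible space and distinguished squares to homotopy pull-backs. Let $\FF$ be the $\infty$-category of flasque presheaves and $L$ the reflection onto it. Since $\FF$ is closed under filtered colimits of presheaves, $LX$ is compact in $\FF$ for $X\in C$.

For every cd-structure, the right hand side of $(*)$ is the class of maps inverted by $L$ \cite[Proposition 3.8]{V}. The left hand side is the class inverted by the left exact reflection onto hypercomplete sheaves \cite[\S6.5.2]{HTT}. Thus $(*)$ says that $\FF$ is the $\infty$-topos of hypercomplete sheaves.

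Every map is $(-1)$-connective. A map is $n$-connective if it is locally surjective on $\pi_0$ and its diagonal is $(n-1)$-connective. When $(*)$ holds, $X$ has {\em homotopy dimension} $\le n$ if every $n$-connective map to $LX$ in $\FF$ has a section.

If $C$ has fiber products, let $\kappa=\aleph_0$. Otherwise let $\kappa$ be any infinite regular cardinal greater than the number of morphisms of $C$. Let $\hat C$ be the smallest full subcategory of $\FF$ which contains the objects $LX$ and is closed under push-outs and coproducts of fewer than $\kappa$ objects. Let $\hat P$ be the class of all push-out squares in $\hat C$. Call a sieve $R$ on $K\in\hat C$ covering if
\begin{enumerate}
\item it is closed under coproducts of fewer than $\kappa$ members, and
\item for every $U\in C$ and every $LU\to K$, the morphisms $U'\to U$ with $LU'\in R$ form a $t_P$-covering sieve.
\end{enumerate}
Definition \ref{J} now gives sets $\hat J_\alpha(K)$ and a dimension $\hdim K$. We often omit $L$ from the notation.

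\begin{lemma}\label{restr}
If $\dim_PX$ is defined, then so is $\hdim X$, and $\hdim X\le\dim_PX$.
\end{lemma}
\begin{proof}
The functor $C\to\hat C$ preserves the initial object and distinguished squares. Restriction of sieves along it therefore preserves the relation of control. It also preserves non-empty sieves, covering sieves and proper sieves. By induction on $\alpha$ it takes $\hat J_\alpha(X)$ to $J_\alpha(X)$.
\end{proof}

\begin{lemma}\label{lift}
Let $f:F\to G$ and $g:K\to G$ be maps in $\FF$ with $K\in\hat C$. Let $R(f,g)$ be the sieve of all $K'\to K$ in $\hat C$ such that $g|_{K'}$ lifts to $F$. If $f$ is $n$-connective, then $R(f,g)\in\hat J_{n+1}(K)$. If $f\in W_{loc}$, then $R(f,g)\in\hat J_\infty(K)$.
\end{lemma}
\begin{proof}
The sieve $R=R(f,g)$ is closed under coproducts, including the empty one. It is covering if $f$ is locally surjective on $\pi_0$. Let $Q$ be an $R$-small square and choose lifts of $g$ over $A$ and over $Y$. Their restrictions to $B$ define $g':B\to F\times_GF$. Suppose that $Q'\to Q$ is such that $g'|_{B'}$ lifts along the diagonal $\Delta_f$. Then the two lifts of $g$ become homotopic, as lifts, over $B'$. They therefore glue to a lift over the push-out $X_{Q'}$. Thus $R(\Delta_f,g')$ controls $R$ on $Q$.

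The first assertion follows by induction on $n$. The second follows by transfinite induction, because $W_{loc}$ is closed under taking diagonals.
\end{proof}

For the converse we build a hypercovering inside a given sieve. A {\em sum} is a coproduct of fewer than $\kappa$ representable presheaves. A {\em refinement} of a sum $V$ is a locally surjective map $V'\to V$ from a sum.

Assume $(*)$. Then every $t_P$-covering sieve on an object $U$ contains a finite covering family. Indeed, the sieve is the filtered union of its finitely generated subsieves $R_i$, and by compactness one of the monomorphisms $LR_i\to LU$ has a section. Consequently, if $R$ is a covering sieve on $K\in\hat C$ and $V\to K$ is a map from a sum, then some refinement of $V$ lies in $R$.

\begin{lemma}\label{cell}
Assume $(*)$. Let $n\ge0$ and $R\in\hat J_{n+1}(K)$. Consider a commutative square
$$\begin{CD} V\times S^{n-1}@>>>U\\ @V{pr}VV @VVV\\ V@>>>K\end{CD}$$
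in $\hat C$, where $V$ is a sum and $U\in R$. Then $U\amalg_{V'\times S^{n-1}}V'\in R$ for some refinement $V'$ of $V$.
\end{lemma}
\begin{proof}
We may assume that $V\in R$. For $n=0$ the sphere is empty and $U\amalg V\in R$. Let $n>0$. The push-out of $U\leftarrow V\times S^{n-1}\to V$ is an $R$-small square, so there is a controlling sieve $R'\in\hat J_n(V\times S^{n-1})$. It suffices to find a refinement with $V'\times S^{n-1}\in R'$.

Write $V\times S^{n-1}=V\amalg_{V\times S^{n-2}}V$. Since $R'$ is covering, the first copy of $V$ has a refinement $V_1\in R'$. Apply the inductive hypothesis to $R'$, with $V_1$ in place of both $U$ and $V$. It gives a refinement $V'$ of $V_1$ with $V_1\amalg_{V'\times S^{n-2}}V'\in R'$. The map $V'\times S^{n-1}\to V\times S^{n-1}$ factors through this object.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be any cd-structure on a small category $C$. Then $(*)$ holds if and only if $W_P\subset W_{loc}$ and $\hdim X$ is defined for every $X\in C$. In that case, for each integer $n\ge0$, an object $X$ has homotopy dimension $\le n$ if and only if $\hdim X\le n$.
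\end{theorem}
\begin{proof}
Suppose that the two conditions hold. Let $f:F\to G$ be a local equivalence of flasque presheaves. By Lemma \ref{lift}, none of the sieves $R(f,g)$ with $g\in G(X)$ is proper. So $F(X)\to G(X)$ is surjective on $\pi_0$. The same applies to all iterated diagonals of $f$, and hence $F(X)\to G(X)$ is an equivalence. Since $W_P\subset W_{loc}$, every map inverted by $L$ is a local equivalence. In particular this is so for the maps $F\to LF$. If now $f$ is any local equivalence, then $Lf$ is a local equivalence of flasque presheaves and is therefore invertible. This proves $(*)$.

Conversely assume $(*)$. Then $W_P\subset W_{loc}$. Let $R\in\hat J_\infty(X)$. We construct simplicial presheaves $H^{-1}\subset H^0\subset\cdots$ over $X$, whose terms are sums, such that $LH^n\in R$. Let $H^{-1}$ be empty. Given $H^{n-1}$, let $M_n(U)$ be the set of pairs consisting of a morphism $U\to X$ and a map $U\times\partial\Delta^n\to H^{n-1}$ over $X$. The presheaf $M_n$ is a finite limit of sums over $X$. If $C$ has fiber products it is a sum, and otherwise it has fewer than $\kappa$ sections. In both cases a sum $V$ surjects onto it. By Lemma \ref{cell} there is a refinement $V'$ of $V$ such that
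$$H^n=H^{n-1}\amalg_{V'\times\partial\Delta^n}(V'\times\Delta^n)$$
satisfies $LH^n\in R$.

Let $H=\bigcup H^n$. Its $n$-skeleton is $H^n$. By construction $H\to X$ has the local right lifting property for all $\partial\Delta^n\subset\Delta^n$, so it is a local equivalence \cite[\S1]{J}. By $(*)$ we get $LX=\operatorname{colim}LH^n$. As $LX$ is compact, its identity factors through some $LH^n$. So $R$ is not proper, and $\hdim X$ is defined.

If $R$ is only in $\hat J_{n+1}(X)$, the same construction gives $LH^n\in R$, and we continue it with $V'=V$ in higher degrees. The inclusion $H^n\to H$ is sectionwise $n$-connective, so $LH^n\to LX$ is $n$-connective. If $X$ has homotopy dimension $\le n$, this map has a section and $R$ is not proper. Thus $\hdim X\le n$. The opposite implication is Lemma \ref{lift} with $g$ the identity.
\end{proof}

For regular $P$ one has $W_P\subset W_{loc}$ \cite[Lemma 3.7]{V}. With Lemma \ref{restr} this gives a criterion which involves only the squares of $P$.

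\begin{cor}\label{wf}
Every regular well-founded cd-structure satisfies $(*)$. If moreover $\dim_PX$ is finite, it bounds the homotopy dimension of $X$.
\end{cor}

\begin{example}\label{acyclic}\rm
A complete regular cd-structure can satisfy $(*)$ without being well-founded. Let $M$ be a finite poset whose order complex $|M|$ is acyclic but not contractible. Let $T$ be the union of copies $M_0<M_1<\cdots$ of $M$, and put $T_n=\bigcup_{m\ge n}M_m$. With the upward closed sets as open sets, $T$ is a Noetherian space. Let $P$ consist of the squares of open sets with $B=A\cap Y$ and $X_Q=A\cup Y$.

A non-empty open set $O$ is, for large $n$, the disjoint union of $T_n$ and a finite poset $N$ which ends with two full copies of $M$. The join of two acyclic complexes is contractible, so $|N|$ is contractible. Collapsing $T_n$ maps $O$ to the poset $N^+$ obtained by adding a greatest element to $N$. On a finite space, Mayer--Vietoris induction shows that the sections of a flasque presheaf are the limit of its values on the minimal open neighborhoods of points. Since $|N|$ is contractible, limits over $N^+$ can be computed over $N$. Hence $F(O)=\lim_{x\in N}F(T_{\ge x})$ for flasque $F$. The spaces $F(T_{\ge x})$ are stalks. So local equivalences of flasque presheaves are equivalences, and $(*)$ follows.

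Now write $O=N\cup T_{n+1}$ with $\emptyset\ne N\subset M_n$. For a map $g:|N|\to Z$ to a space, let $R_g$ be the sieve of open $O'\subset O$ such that $g$ is homotopic to a constant on $|O'\cap N|$. It is a covering sieve. Let $Q$ be an $R_g$-small square. There are three cases.
\begin{enumerate}
\item If $A$ or $Y$ misses $N$, then $X_Q\in R_g$ and the maximal sieve controls $R_g$.
\item If $B$ meets $N$, choose homotopies from $g$ to one and the same constant over $A$ and over $Y$. Their difference is a map $g':|B\cap N|\to\Omega Z$. Where $g'$ is homotopic to a constant, the two homotopies glue after one of them is changed by a fixed loop. So $R_{g'}$ controls $R_g$.
\item Otherwise $B=T_{n+1}$, and the proper sieve $R_{id}$ given by the identity of $|M_{n+1}|$ controls $R_g$. Indeed, $B'\ne T_{n+1}$ forces $A'$ or $Y'$ to miss $N$.
\end{enumerate}
By transfinite induction all $R_g$ and all maximal sieves lie in $J_\infty$. The sieve $R_{id}$ on $T$ is proper, so $\dim_PT$ is undefined.
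\end{example}

\subsection{Towers of pro-objects}
Assume that every morphism to $\emptyset$ is invertible, and that pull-backs of distinguished squares exist and are distinguished. Then $P$ is complete: every covering sieve of a non-initial object contains a simple covering \cite[Lemma 2.5]{V}.

A pro-object $K=(K_i)$ of $C$ is {\em non-empty} if no $K_i$ is initial. Given $K\to X$ and a sieve $R$ on $X$, we write $K\in R$ if some representative $K_i\to X$ lies in $R$. If $R$ is non-empty and $K\notin R$, then $K$ is non-empty.

\begin{definition}
A pruning rule assigns to each $Q\in P$ and each morphism $K\to X_Q$ from a pro-object a cofiltered system $Q^*$ of distinguished squares, with corners $B^*,A^*,Y^*,K$, and a morphism $Q^*\to Q$ which extends $K\to X_Q$.

A tower over $X$ is a finite or infinite sequence $X=K_0\leftarrow K_1\leftarrow\cdots$ of non-empty pro-objects in which $K_{n+1}$ is the corner $A^*$, $Y^*$ or $B^*$ of a pruned square over $K_n$. Accordingly we speak of $A$-steps, $Y$-steps and $B$-steps.
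\end{definition}

\begin{proposition}\label{tower}
Fix a pruning rule. If no tower over $X$ has infinitely many $B$-steps, then $\dim_PX$ is defined. If every tower over $X$ has at most $d$ such steps, then $\dim_PX\le d$.
\end{proposition}
\begin{proof}
Say that a pro-object $K$ is $\alpha$-bad if there are $K\to U$ and $R\in J_\alpha(U)$ with $K\notin R$. We claim that from an $(\alpha+1)$-bad $K$ one can reach an $\alpha$-bad pro-object by finitely many steps, the last of which is a $B$-step.

Choose $U$ and $R\in J_{\alpha+1}(U)$ for $K$. The object $U$ is not initial, so $R$ contains a simple covering. This is not an isomorphism since $K\notin R$. So it is formed from a square $Q$ with $X_Q=U$ and shorter simple coverings of $A$ and $Y$. If $A^*\notin R$ or $Y^*\notin R$, step to that corner and repeat with the shorter covering. After finitely many steps we arrive at a pruned square $Q^*=(Q_j)$ over some $K'\notin R$ with $A^*,Y^*\in R$. Some $Q_j$ is then $R$-small. Let $R'\in J_\alpha(B_j)$ control $R$ on it. If $B^*\in R'$, then $B_k\in R'$ for some transition map $Q_k\to Q_j$. This gives $X_{Q_k}\in R$, contrary to $K'\notin R$. So $B^*$ is $\alpha$-bad, which proves the claim.

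If $J_\infty(X)$ contains a proper sieve, the claim can be applied indefinitely. If $J_{d+1}(X)$ contains one, it can be applied $d+1$ times.
\end{proof}

For a scheme $S$, let $Et_S\subset Sm_S\subset Sch_S$ be the categories of \'etale, smooth and arbitrary $S$-schemes of finite presentation. A pull-back square (\ref{sq}) is a {\em Nisnevich square} if $A\to X_Q$ is an open immersion and $Y\to X_Q$ is \'etale and an isomorphism over the reduced complement of $A$. It is a {\em Zariski square} if in addition $Y\to X_Q$ is an open immersion. Zariski squares also make sense for the quasi-compact open subsets of a spectral space. A pull-back square in $Sch_S$ is a {\em blow-up square} if $A\to X_Q$ is a closed immersion and $Y\to X_Q$ is proper and an isomorphism over the complement of $A$. The cdh cd-structure consists of the Nisnevich and the blow-up squares.

These cd-structures satisfy the assumptions of this section and are regular by \cite[Lemma 2.11]{V}. Their flasque presheaves are exactly the sheaves of spaces \cite[Theorem 3.2.5]{AHW}. So for them $(*)$ means that the $\infty$-topos of sheaves is hypercomplete.

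We prune as follows. Given $K\to X_Q$, reindex so that all $K_i$ map compatibly to $X_Q$, and let $B_i,A_i,Y_i$ be the pull-backs of $B,A,Y$ to $K_i$. For a Zariski or Nisnevich square, let $Y'$ run through the quasi-compact open subsets of $Y_i$ which contain $Y_i-B_i$. For a blow-up square, let $Y'$ run through the finitely presented closed subschemes of $Y_i$ which contain the open subscheme $Y_i-B_i$. A square of both kinds is treated as a Nisnevich square. The distinguished squares $(B_i\cap Y',A_i,Y',K_i)$, indexed by the pairs $(i,Y')$, form a cofiltered system. This is $Q^*$.

Write $|K|=\lim|K_i|$. It is a spectral space, non-empty if $K$ is non-empty. In a spectral space we write $x\le y$ if $x\in\overline{\{y\}}$. The constructible topology is compact Hausdorff, and the relation $\le$ is closed for it. The {\em chain condition} is the absence of infinite chains $x_0<x_1<\cdots$.

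\begin{lemma}\label{points}
Let $y\in|Y^*|$. There is a point $e\in|Y^*|$, not lying over $A$, such that $e\le y$ in the case of a Zariski or Nisnevich square and $e\ge y$ in the case of a blow-up square.
\end{lemma}
\begin{proof}
The set $E_i=|Y_i|-|B_i|$ is constructible. In the first case the intersection of the sets $|Y'|$ is the set of generizations of points of $E_i$. In the second case the intersection of the $Y'$ is the schematic closure of $E_i$, because a quasi-coherent ideal is the union of its quasi-coherent subideals of finite type. Its points are the specializations of points of $E_i$. Hence the sets $\{e\in E_i:e\le y_i\}$, respectively $\{e\in E_i:e\ge y_i\}$, are non-empty. They are compact in the constructible topology, so their inverse limit is non-empty. It lies in $|Y^*|$.
\end{proof}

\begin{theorem}\label{acc}
Let $P$ be a Zariski or Nisnevich cd-structure as above and $X$ a non-empty object. If $|X|$ satisfies the chain condition, then $\dim_PX$ is defined. If $|X|$ has finite Krull dimension $d$, then $\dim_PX\le d$.
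\end{theorem}
\begin{proof}
Consider a tower over $X$. Each $K_n$ is a system of objects \'etale over $X$ (open in $X$, in the Zariski case). Since these have discrete fibers, $|K_n|\to|X|$ preserves strict inequalities.

Let the $B$-steps be $K_{n_k}\leftarrow K_{n_k+1}$ with $n_0<n_1<\cdots$. Let $Z_k\subset|K_{n_k}|$ be the closed set of points which do not lie over the corner $A$ of the square used at this step. Points of $B^*$ lie over $A$. So by Lemma \ref{points}, the image in $|K_{n_k}|$ of any point of a later term is strictly greater than some point of $Z_k$.

Suppose there are at least $m$ $B$-steps. Starting from a point of $|K_{n_{m-1}+1}|$, choose successively $z_{m-1}\in Z_{m-1},\dots,z_0\in Z_0$, each strictly smaller than the image of the point chosen before. The images of these $m+1$ points form a chain of length $m$ in $|X|$. With Proposition \ref{tower} this proves the second assertion.

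Suppose there are infinitely many $B$-steps. Give $\prod_kZ_k$ the product of the constructible topologies. The conditions ``$z_k\le$ the image of $z_{k+1}$'' are closed, and we have just seen that any finite number of them can be met. By compactness all can be met at once. The inequalities are strict, since the image of $z_{k+1}$ lies outside $Z_k$. We obtain an infinite chain in $|X|$. The first assertion now follows from Proposition \ref{tower}.
\end{proof}

\begin{example}\rm
Let $\Sigma_n$ be a finite space weakly equivalent to $S^n$. Let $T$ be the one point compactification of $\coprod\Sigma_n$, that is, the inverse limit of the spaces $\Sigma_0\amalg\dots\amalg\Sigma_n\amalg pt$. It satisfies the chain condition, so its Zariski cd-structure is well-founded. Every neighborhood of the added point has infinite cohomological dimension. So this cd-structure is not bounded, by \cite[Theorem 2.26]{V}.
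\end{example}

\subsection{Necessity of the chain condition}\label{necessity}
We realize an arbitrary spectral space $\Theta$ by a scheme on whose \'etale covers generizations lift in a transitive way.

Take an indeterminate $t_U$ for each quasi-compact open $U\subset\Theta$. Put $\kk={\bf C}(t_U)_U$ and $\kk_x={\bf C}(t_U:x\in U)$. For $x\le y$ and real $\lambda\ge0$, give $t_U$ the weight $0$ if $x\in U$, the weight $1$ if $x\notin U$ and $y\in U$, and the weight $1+\lambda$ if $y\notin U$. Let $v_{x,y,\lambda}$ be the valuation of $\kk$ which assigns to a polynomial the least weight of its monomials. It is trivial on $\kk_x$, and its residue field is purely transcendental over $\kk_x$. The valuation $v_x=v_{x,y,0}$ does not depend on $y$. For $g\ne0$, the function $\lambda\mapsto v_{x,y,\lambda}(g)$ is continuous and piecewise linear with finitely many pieces. Its last slope is $v_y(g)$.

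For $x\le z$, let $D_{xz}$ be the set of $g\in\kk_z$ for which there is $c\in\kk_x$ with
$$v_{x,y,\lambda}(g-c)>0\quad\mbox{for all }x\le y\le z\mbox{ and all }\lambda\ge0.$$
This is a local ring with residue field $\kk_x$, and $c$ is the residue of $g$.

\begin{lemma}\label{normal}
The ring $D_{xz}$ is integrally closed in $\kk_z$.
\end{lemma}
\begin{proof}
Let $g$ be integral over it. Then $v_{x,y,\lambda}(g)\ge0$, and the residue of $g$ for this valuation is algebraic over $\kk_x$. So this residue is an element $c(y,\lambda)$ of $\kk_x$. For fixed $c$, the inequality $v_{x,y,\lambda}(g-c)>0$ is an open condition on $\lambda$. Hence $c(y,\lambda)$ is locally constant in $\lambda$. It therefore equals $c(y,0)$, which does not depend on $y$.
\end{proof}

Let $\cA$ be the ${\bf C}$-algebra of functions $a:\Theta\to\kk$, locally constant in the constructible topology, such that $a(z)$ lies in $D_{xz}$ and has residue $a(x)$ whenever $x\le z$. In particular $a(x)\in\kk_x$, and $a$ takes finitely many values.

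\begin{lemma}\label{hochster}
Evaluation at points gives a homeomorphism $\Theta\to\Spec\cA$ and identifies the residue field at $x$ with $\kk_x$.
\end{lemma}
\begin{proof}
The set $d(a)=\{x:a(x)\ne0\}$ is constructible and stable under generization, so it is quasi-compact and open. The function equal to $t_U$ on $U$ and to $0$ elsewhere belongs to $\cA$. Hence every quasi-compact open set has the form $d(a)$, and the residue fields are as stated. By Stone duality it remains to show that $d(a)\subset d(b_1)\cup\dots\cup d(b_r)$ implies $a\in\sqrt{(b_1,\dots,b_r)}$.

The $b_i$ take finitely many values, so a general ${\bf C}$-linear combination $b$ of them has $d(b)=\bigcup d(b_i)$. Let $c$ be the function equal to $a^m/b$ on $d(b)$ and to $0$ elsewhere. Then $a^m=bc$, and we show that $c\in\cA$ for large $m$.

The condition on $c$ at a pair $x\le z$ is clear if $b(x)\ne0$ or if $a(z)=0$. In the remaining case $a(x)=b(x)=0$, while $a(z)$ and $b(z)$ are non-zero. For $x\le y\le z$, the functions
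$$\alpha(\lambda)=v_{x,y,\lambda}(a(z)),\qquad\beta(\lambda)=v_{x,y,\lambda}(b(z))$$
are then positive on $[0,\infty)$, and we need $m\alpha>\beta$. If the last slope $v_y(b(z))$ of $\beta$ is positive, then $b(y)=0$. Hence $a(y)=0$, and the last slope of $\alpha$ is positive too. It follows that $\beta/\alpha$ is bounded in all cases. The values of $a$ and $b$ are finite in number and involve finitely many variables. So only finitely many pairs $(\alpha,\beta)$ occur as $x,y,z$ vary, and one $m$ serves for all.
\end{proof}

For a scheme $E$ \'etale over $\Spec\cA$, let $E_x$ be the finite set of its points over $x$.

\begin{lemma}\label{transport}
There are maps $s_{xz}:E_x\to E_z$ for $x\le z$, natural in $E$, such that $s_{xz}=s_{yz}s_{xy}$ for $x\le y\le z$.
\end{lemma}
\begin{proof}
Define a {\em branch} from $x$ to $z$ to be an integrally closed local subring $D=\kk_x\oplus\mathfrak m$ of $\kk_z$ such that $a(z)-a(x)\in\mathfrak m$ for all $a\in\cA$. Evaluation at $z$ makes $D$ an $\cA$-algebra. The scheme $E\otimes_\cA D$ is \'etale over a normal domain, and the sets of points of its closed and generic fibers are $E_x$ and $E_z$. Its local rings are domains, so each point has a unique generization in the generic fiber. This gives a natural map $s_D:E_x\to E_z$. If $D'\subset D$ is a local inclusion of branches, then $s_{D'}=s_D$. By Lemma \ref{normal} the ring $D_{xz}$ is a branch, and we let $s_{xz}$ be the corresponding map.

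Let $D$ be the inverse image of $D_{xy}$ under the residue map $D_{yz}\to\kk_y$. It is a branch from $x$ to $z$. The homomorphisms from $D$ to $D_{xy}$ and $D_{yz}$ show that, in $E\otimes_\cA D$, a point $w\in E_x$ generizes to $s_{xy}w$ and then to $s_{yz}s_{xy}w$. So $s_D=s_{yz}s_{xy}$.

Let $g\in D\cap D_{xz}$. Let $h\in D_{xy}$ be its image in $\kk_y$, and let $c\in\kk_x$ be the residue of $h$. Since $v_y(g-h)>0$, we have $v_{x,y,\lambda}(g-h)>0$ for large $\lambda$. Also $v_{x,y,\lambda}(h-c)>0$. So $c$ is the residue of $g$ in $D_{xz}$ as well as in $D$. It follows that $D\cap D_{xz}$ is a branch and that its inclusions into $D$ and $D_{xz}$ are local. Hence $s_D=s_{xz}$.
\end{proof}

We also need a form of the example of \cite[Appendix A]{DHI}. Let $\Lambda$ consist of points $p_n^\pm$ for $n\ge0$ and a greatest point $\infty$, with $p_n^\epsilon<p_m^\delta$ exactly when $n<m$. Its open sets are the upward closed sets other than $\{\infty\}$. It is a Noetherian spectral space. For $O\subset\Lambda$ open, let $F(O)$ be the chain complex whose term of degree $n$ is the free abelian group on the points $p_n^\pm$ lying in $O$. The differential is
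$$dp_n^\pm=p_{n-1}^+-p_{n-1}^-,$$
where terms outside $O$ are omitted. The complex is acyclic on the sets $\Lambda_{\ge p_n^\pm}$, which form a basis, but $H_0(F(\Lambda))={\bf Z}$. So the simplicial presheaf which corresponds to $F$ under the Dold--Kan equivalence is not a hypercomplete sheaf.

\begin{theorem}\label{nis}
Let $C_S$ be one of $Et_S$, $Sm_S$, $Sch_S$, with the Zariski or the Nisnevich cd-structure. For a spectral space $T$ the following are equivalent:
\begin{enumerate}
\item $T$ satisfies the chain condition;
\item for every scheme $S$ with $|S|\cong T$, the cd-structure on $C_S$ is well-founded;
\item for every scheme $S$ with $|S|\cong T$, the cd-structure on $C_S$ satisfies $(*)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The chain condition passes from $S$ to any $X$ of finite presentation over $S$. Indeed, an increasing chain in $X$ eventually lies in one fiber, and the fibers have finite dimension. So (1) implies (2) by Theorem \ref{acc}, and (2) implies (3) by Corollary \ref{wf}.

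Suppose that $T$ contains a chain $x_0<x_1<\cdots$. Choose quasi-compact open sets $T=U_0\supset U_1\supset\cdots$ with $x_n\in U_n-U_{n+1}$. Let $\sigma$ be the involution of $\Lambda$ which changes signs. The map $x\mapsto\sup\{n:x\in U_n\}$ is a spectral map from $T$ to $\Lambda/\sigma={\bf N}\cup\{\infty\}$. Put
$$\Theta=T\times_{\Lambda/\sigma}\Lambda,\qquad x_n^\pm=(x_n,p_n^\pm),$$
and let $r:\Theta\to\Lambda$ be the projection. The space $\Theta$ is spectral and $\sigma$ acts on it. The projection to $T$ is open and surjective and its fibers are the orbits, so $\Theta/\sigma=T$.

Form the ring $\cA$ for $\Theta$. Let $\sigma$ act on $\kk$ by complex conjugation and $t_U\mapsto t_{\sigma U}$, and on $\cA$ by $(\sigma a)(x)=\sigma(a(\sigma x))$. This action is conjugate linear, so $\cA=\cA^\sigma\otimes_{\bf R}{\bf C}$. Therefore $S'=\Spec\cA$ is an \'etale double cover of $S=\Spec\cA^\sigma$, and $|S|\cong T$ by Lemma \ref{hochster}. We show that $(*)$ fails on $C_S$.

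The full embedding $Et_S\to C_S$ preserves finite limits, and an object of $Et_S$ has the same simple coverings in both sites. So the induced inverse image functor on sheaves of spaces is fully faithful. It preserves $\infty$-connective maps. Hence hypercompleteness for $C_S$ implies hypercompleteness for $Et_S$, and then for the slice $Et_{S'}$. It is thus enough to find a flasque presheaf on $Et_{S'}$ which is not hypercomplete.

For $E\in Et_{S'}$ let $G(E)_n$ be the group of functions $E_{x_n^+}\amalg E_{x_n^-}\to{\bf Z}$. For a point $w$ over $x_{n-1}^\pm$, let $s^+w\in E_{x_n^+}$ and $s^-w\in E_{x_n^-}$ be its images under the maps of Lemma \ref{transport}. Set
$$(d\varphi)(w)=\pm\bigl(\varphi(s^+w)+\varphi(s^-w)\bigr),$$
with the sign of the point $x_{n-1}^\pm$ below $w$. The lemma gives $s^\epsilon s^+=s^\epsilon s^-$, so $d^2=0$. By naturality $G$ is a presheaf of complexes, and $G(\emptyset)=0$. In a Nisnevich square the set of points of $X_Q$ is the disjoint union of $|A|$ and $|Y|-|B|$. Hence
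$$0\to G(X_Q)\to G(A)\oplus G(Y)\to G(B)\to0$$
is exact, and the simplicial presheaf corresponding to $G$ is flasque.

The functor $O\mapsto r^{-1}(O)$ defines a geometric morphism from sheaves on $Et_{S'}$ to sheaves on $\Lambda$. The direct image of $G$ is the presheaf $F$ above. Direct images preserve hypercomplete objects, because inverse images preserve $\infty$-connective maps. So $G$ is not hypercomplete.
\end{proof}

\subsection{The cdh-topology}
A {\em valuation of a scheme $X$} is a valuation ring $V$ with fraction field $k(x)$, for some $x\in X$, such that $\Spec k(x)\to X$ extends to $\Spec V$. The supremum of the ranks of these rings is the valuative dimension of $X$. By Lemma \ref{points}, Nisnevich squares produce specializations and blow-up squares produce generizations. We collect both in the spectrum of one valuation ring.

An {\em interval} in $\Spec V$ is a scheme $\Spec(V/\mathfrak p)_{\mathfrak q}$ with $\mathfrak p\subset\mathfrak q$ prime. A point $x$ of a pro-object $K$ has the local ring $\OO_{K,x}=\operatorname{colim}\OO_{K_i,x_i}$. Morphisms from local schemes to $K$ are given by points and local homomorphisms, as for schemes.

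\begin{definition}\label{flag}
A flag on a segment $K_m\leftarrow K_{m+1}\leftarrow\cdots$ of a cdh-tower consists of a valuation ring $V$, intervals $\Spec V=I_m\supset I_{m+1}\supset\cdots$ and compatible morphisms $\phi_n:I_n\to K_n$, such that for each step $K_n\leftarrow K_{n+1}$:
\begin{enumerate}
\item if it is a $B$-step of a Nisnevich square, the closed point of $I_n$ does not lie over $A$;
\item if it is a $Y$-step or a $B$-step of a blow-up square, the generic point of $I_n$ does not lie over $A$, and $\phi_n$ has a lift $\psi_n:I_n\to Y^*$ which extends $\phi_{n+1}$.
\end{enumerate}
\end{definition}

The fraction field of a flag can be enlarged at will. To do so, extend $V$, choose a prime above each prime of $V$ (with $0$ above $0$), and take the intervals between the chosen primes.

\begin{lemma}\label{exist}
Every tower carries a flag.
\end{lemma}
\begin{proof}
For a finite tower, start with a point of the last term and work backwards. Suppose that a flag beginning at $K_{m+1}$ is given, with valuation ring $V$. If neither condition of Definition \ref{flag} concerns the step $K_m\leftarrow K_{m+1}$, put $I_m=I_{m+1}$.

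In case (1), the image in $K_m$ of the closed point specializes to a point $z$ not over $A$, by Lemma \ref{points}. Choose a valuation ring of the residue field of $V$ which dominates the image of $\OO_{K_m,z}$. Let $V'\subset V$ be its inverse image. The local homomorphism $\OO_{K_m,z}\to V'$ defines $\phi_m$ on $I_m=\Spec V'$.

In case (2), let $y$ and $\eta$ be the images in $Y^*$ of the closed and the generic point. Lemma \ref{points} gives $e\ge\eta$ not over $A$. Choose a local homomorphism from $\OO_{Y^*,\eta}$ to a valuation ring $W$ whose generic point maps to $e$. Every extension of the residue field of $W$ is the residue field of an extension of $W$. So, after extending $W$ and enlarging the fraction field of the flag, we may identify the residue field of $W$ with the fraction field of $V$ over $k(\eta)$. Let $V'\subset W$ be the inverse image of $V$. The homomorphism $\OO_{Y^*,y}\to W$ lands in $V'$ and defines $\psi_m$ on $I_m=\Spec V'$.

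For an infinite tower, choose a flag on each finite initial segment and take the ultraproducts of the rings, for a non-principal ultrafilter on ${\bf N}$. Ultraproducts preserve valuation rings and intervals. A sequence of morphisms from local schemes to a scheme $Z$ induces a morphism from the spectrum of the ultraproduct, since almost all of them land in one member of a finite affine covering of $Z$. As $Z$ is quasi-separated, this morphism is independent of the choice and is natural. We obtain compatible $\phi_n$ and $\psi_n$ for all $n$. On an affine chart of $X_Q$, condition (1) says that finitely many given functions are non-units. The first part of (2) says that one of finitely many given functions is non-zero. Both pass to the ultraproduct.
\end{proof}

\begin{lemma}\label{rank}
For every tower over $X$ there is a valuation of $X$ whose rank is at least the number, finite or infinite, of $B$-steps.
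\end{lemma}
\begin{proof}
Take a flag whose ring $V$ has an algebraically closed fraction field. Let $x\in X$ be the image of the generic point. Let $V^0$ be the intersection of $V$ with the algebraic closure of $k(x)$ in that field. It has the same rank as $V\cap k(x)$, which is a valuation of $X$. Let $I_n^0\subset\Spec V^0$ be the interval between the images of the two ends of $I_n$. The maps $I_n\to I_n^0$ are faithfully flat. The schemes $I_n^0$ are strictly henselian, being spectra of valuation rings with algebraically closed fraction fields.

We show by induction that the $\phi_n$ factor through compatible morphisms $\phi_n^0:I_n^0\to K_n$. For $n=0$ this follows from the definition of $V^0$. Suppose $\phi_n^0$ is given, and restrict it to $I_{n+1}^0$. Whether a morphism factors through a subscheme can be checked after a faithfully flat map. This settles the $A$-steps. For the other steps it reduces us to showing that the map $I_{n+1}\to Y$ factors through $I_{n+1}^0$ over $X_Q$.

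For a Nisevich square this holds because $Y\to X_Q$ is \'etale, $I_{n+1}^0$ is strictly henselian and $I_{n+1}\to I_{n+1}^0$ is local. For a blow-up square, the generic point of $I_n^0$ lies outside $A$. So $I_n^0\to X_Q$ lifts to $Y$ by the valuative criterion of properness. By the uniqueness in that criterion, the lift is compatible with $\psi_n$, and hence with $\phi_{n+1}$. This completes the induction.

At a $B$-step, all of $I_{n+1}^0$ lies over $A$ while one end of $I_n^0$ does not. So $I_{n+1}^0\ne I_n^0$ at each $B$-step, which proves the lemma.
\end{proof}

\begin{theorem}\label{cdh}
Let $S$ be a scheme each of whose valuations has finite rank. Then the cdh cd-structure on $Sch_S$ is well-founded and satisfies $(*)$. If a non-empty $X\in Sch_S$ has finite valuative dimension $d$, then $\dim_PX\le d$.
\end{theorem}
\begin{proof}
A valuation of $X\in Sch_S$ with fraction field $k(x)$ restricts to a valuation of $S$ with fraction field $k(s)$, where $s$ is the image of $x$. The ranks differ by at most the transcendence degree of $k(x)$ over $k(s)$ \cite[VI, \S10.3]{Bo}, which is finite. So every valuation of $X$ has finite rank. Now apply Lemma \ref{rank}, Proposition \ref{tower} and Corollary \ref{wf}.
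\end{proof}

Every valuation of $S$ is a valuation of the spectrum of one of its local rings. For Noetherian rings the valuative dimension equals the Krull dimension \cite[\S2.3]{EHIK}, and the latter is finite for Noetherian local rings. Theorems \ref{nis} and \ref{cdh} therefore have the following special case.

\begin{cor}
Let $S$ be a scheme whose local rings have finite valuative dimension, for example a Noetherian scheme of arbitrary Krull dimension. Then $(*)$ holds for the Zariski, Nisnevich and cdh cd-structures on $Sch_S$.
\end{cor}

\end{document}
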